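\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\1}{\mathbf 1}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}

\title{\vspace{-1em}Optimal Disclosure to Informed Bidders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller discloses information to bidders who already hold signals about their
valuations, and she can condition her messages on those signals. The best
symmetric rule is known when bidders start out uninformed or know only an
interval containing the valuation. For other signals, convex-order bounds no
longer describe the feasible bid distributions, and the seller's problem is not
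concave. We characterize its solution for every initial signal, in the
second-price auction and in uniform-price auctions with any number of units. A
rule is optimal if and only if it reveals valuations below a signal-dependent
cutoff, pools the rest, and satisfies two first-order conditions. The
conditions are sufficient because order statistics of uniform ranks have
log-concave densities. The optimal pools are nested. When initial signals are
weak, the seller offsets them exactly, and all pooled bidders submit the same
bid.
\end{abstract}

{\small\noindent\textit{JEL:} D44, D82, D83.\par}

\section{Introduction}\label{sec:introduction}

Bidders usually know something about an object before the seller describes it.
We ask what a revenue-maximizing seller should add to what they know.

If bidders know only the prior, she should reveal low valuations and pool high
ones \citep{BHMSW}. This answer rests on two facts. Revenue is linear in the
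quantile function of bids, and the feasible bid distributions are exactly those
below the prior in convex order. For informed bidders, one would like to add a
lower bound and proceed in the same way. \citet{Sorokin} shows that the two
bounds describe the feasible set only if each bidder initially knows an
interval containing her valuation and nothing else. He solves the auction
problem in that case. Noisy signals, even binary ones, fall outside it.

The general problem does not separate across signals, because a bidder with one
signal competes against bidders with all the others. It is not a concave
problem either. The feasible bid distributions form a convex set, but revenue
is convex in the upper tail of the distribution and concave in the lower tail.
We show that first-order conditions nevertheless identify the global optimum,
whatever the initial signal.

To state the results, consider $n$ risk-neutral bidders with unit demand and
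$k$ identical objects, where $1\le k\le n-2$. The $k$ highest bidders win and
pay the next bid, so $k=1$ is the second-price auction. Each bidder has a
valuation $\theta\in[a,b]$ with an atomless prior $F$, and she observes an
initial signal $S$. The pairs $(S,\theta)$ are independent and identically
distributed across bidders. Their joint law, the \emph{initial experiment}, is
otherwise arbitrary. The seller commits to a \emph{rule}, the same for all
bidders, that draws a private message $M$ conditional on the bidder's own
$(S,\theta)$. The bidder then bids $Y=\E[\theta\mid S,M]$.

We rank bids from the top. Put $p(t)=\Pr(Y>t)$ and
$Q(r)=\inf\{t:p(t)\le r\}$. A \emph{rank} is a uniform variable $R$ on $(0,1)$
with $Y=Q(R)$ almost surely. Different ranks correspond to different ways of
breaking ties. Revenue is $k$ times the expected price
\begin{equation}\label{eq:price}
W(Y)=\int_0^1Q(r)w(r)\,dr,\qquad
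w(r)=n\binom{n-1}{k}r^k(1-r)^{n-1-k}.
\end{equation}
The \emph{weight} $w(r)$ is $n$ times the probability that a bidder of rank $r$
sets the price. It peaks at $\rho=k/(n-1)$. Write $h(r)=\int_0^rw$. A rule is
\emph{optimal} if it maximizes $W$.

A \emph{cutoff rule} assigns a cutoff $c_s\in\mathbb R$ to each signal $s$. It
reveals valuations below the cutoff and pools those above it, and it may
randomize at the cutoff itself. Let $B$ be the event that the valuation is
pooled, and let $v_s=\E[\theta\mid S=s,B]$ be the \emph{pooled bid}. Call the
rule \emph{balanced} if there is a rank $R$ such that, almost surely,
\begin{enumerate}
\item[(i)] $R\ge\rho$ whenever the valuation is revealed;
\item[(ii)] for each signal $s$ with a nonempty pool, $c_s<v_s$ and
\begin{equation}\label{eq:balance}
\sigma_s:=\E[w(R)\mid S=s,B]=\frac1{v_s-c_s}\int_{c_s}^{v_s}w(p(t))\,dt .
\end{equation}
\end{enumerate}
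Condition (i) confines revelation to ranks at which dispersion raises revenue.
Condition (ii) says that each pool breaks even at the margin. Admitting a
valuation $c_s$ to the pool lifts one bid from $c_s$ to $v_s$, which gains
$\int_{c_s}^{v_s}w(p(t))\,dt$. It also lowers the other bids in the pool by a
total of $v_s-c_s$, which costs $\sigma_s(v_s-c_s)$.

\begin{theorem}[Optimal disclosure for every initial experiment]\label{thm:main}
An optimal rule exists. A rule is optimal if and only if it induces the same
bids as a balanced cutoff rule. If each initial belief is either atomless or a
point mass, all optimal rules induce the same bid as a function of
$(S,\theta)$, almost surely.
\end{theorem}

The hard part is sufficiency. We first show that, with finitely many signals,
every solution of the first-order conditions is a strict local maximum. The
reason is that $w$ is log-concave and that the conditions force the pools to be
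nested. There are then no saddle points, and so there is no room for a second
local maximum. An approximation that preserves balance exactly extends the
conclusion to all experiments.

The nesting also describes the optimal rule. Let $\bar r\in(\rho,1)$ be the
unique positive solution of $h(r)=rw(r)$. This is the optimal pooling
probability when bidders are uninformed.

\begin{theorem}[Shape of the optimal rule]\label{thm:shape}
Under an optimal rule, the following hold for a suitable choice of cutoffs,
apart from a null event.
\begin{enumerate}
\item[(a)] Every revealed bid is below every pooled bid, whichever signals the
two bidders hold.
\item[(b)] The intervals $[c_s,v_s]$ are nested: a higher pooled bid comes with
a weakly lower cutoff.
\item[(c)] The pooling probability satisfies $\rho\le\Pr(B)\le\bar r$.
\end{enumerate}
\end{theorem}

By part (c), initial information never reduces the probability that a bidder
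ends up knowing her valuation. With three bidders and one object, for instance,
the seller pools between one half and three quarters of all valuations, for
every prior and every signal.

Section~\ref{sec:literature} discusses earlier work.
Section~\ref{sec:model} gives a direct test for balance and applies it to
ordered and to weak signals. Section~\ref{sec:examples} solves examples, and
Section~\ref{sec:discussion} discusses the scope of the results. The proofs are
in Section~\ref{sec:proofs}.

\section{Related literature and contribution}\label{sec:literature}

\citet{BHMSW} and \citet{SorokinWinter} find the optimal symmetric rule for
uninformed bidders. Their problem is linear in quantiles under a majorization
constraint, a structure studied in general by \citet{KMS} and \citet{BHM}. The
closest result is \citet[Theorem~3]{Sorokin}, which extends the single-object
solution to interval partitions. We use his model of an informed receiver, in
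which the sender can condition on the initial signal. His Theorem~1 shows that,
for priors with a positive density, the majorization constraints are only a
relaxation under any other experiment. Theorem~\ref{thm:main} covers those
experiments and contains the earlier solutions as special cases
(Section~\ref{sec:partition}).

Revealing low states and pooling high ones is optimal for a sender whose payoff
is a fixed function of the posterior mean that is first convex and then concave
\citep{Kolotilin,DworczakMartini,KMZ}. The cutoff there solves a tangency
condition, and \eqref{eq:balance} is a version of that condition. Our problem
differs in two respects. The relevant payoff function is generated by the rule
itself, and it has a kink wherever bids tie, so the slopes $\sigma_s$ of tied
pools must be determined jointly. Moreover, a best response to that function is
only a first-order condition for revenue. Our contribution is to determine the
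slopes and to prove that the resulting conditions are globally sufficient. The
inequalities that describe the slopes (Corollary~\ref{cor:test}) are analogous
to those of \citet{Border}, with the probability of setting the price in place
of the probability of winning.

Other work gives the seller different instruments. \citet{BergemannPesendorfer}
design information and the auction together. \citet{EsoSzentes} study privately
informed bidders who can be charged for further information, and
\citet{CandoganStrack} study disclosure that depends on reported types.
\citet{Tian} lets bidders acquire information after the seller's disclosure.
Here the auction is fixed and the bidders' information comes first.

The passage from local to global optimality in Claim~\ref{clm:unique} uses a
standard deformation argument for nonsmooth functions, as in \citet{Chang}. We
give the short version that we need.

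\section{Model and optimality conditions}\label{sec:model}

Signals and messages take values in standard Borel spaces, so we may assume
that $S\in[0,1]$. Cutoffs are Borel functions of the signal. The seller
randomizes independently across bidders. Bids are therefore independent, and
bidding the posterior mean is weakly dominant. The function $w$ is the density
of the $(k+1)$st smallest of $n$ independent uniform ranks, which
gives~\eqref{eq:price}. In the omitted case $k=n-1$, the price is the lowest
bid, a concave function of the bids, and silence is optimal.

The proofs use only three properties of $w$. It is a continuously
differentiable probability density on $[0,1]$, it vanishes exactly at $0$ and
$1$, and
\begin{equation}\label{eq:logconcave}
\eta=w'/w\quad\text{is strictly decreasing on }(0,1).
\end{equation}

A cutoff may lie below every valuation that the bidder considers possible. She
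then learns nothing, and \eqref{eq:balance} amounts to an inequality. Its right
side is continuous in $c_s$ and tends to zero as $c_s\to-\infty$, because
$w(1)=0$. It is therefore enough that the right side be at least $\sigma_s$ at
some cutoff that reveals nothing.

\subsection{A test for optimality}

The definition of balance asks for a way of breaking ties. The next result
replaces that requirement with inequalities.

\begin{corollary}[Checking a cutoff rule]\label{cor:test}
Take a cutoff rule with $c_S<v_S$ on $B$, and define $\sigma_s$ by the right
side of~\eqref{eq:balance}. The rule is balanced if and only if
$\Pr(B)\ge\rho$, revealed bids lie below pooled bids, and
\begin{equation}\label{eq:border}
\E\bigl[\sigma_S\1_{B\cap\{S\in A\}}\bigr]\ \ge\ h\bigl(\Pr(B,\,S\in A)\bigr)
\end{equation}
for every Borel set $A$, with equality for all sets $A=\{s:v_s>t\}$.
\end{corollary}

With finitely many signals, this is a finite test of global optimality.

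\subsection{Ordered signals}

When signals are ordered by optimism, nesting determines who is told more.

\begin{corollary}[Optimists are told less]\label{cor:ordered}
Suppose that every initial belief is atomless with support $[a,b]$, and that
$\E[\theta\mid S=s,\theta\ge c]$ is strictly increasing in $s$ for each $c<b$.
Then the optimal cutoff $c_s$ is nonincreasing in $s$, and the pooled bid $v_s$
is nondecreasing.
\end{corollary}

The monotonicity hypothesis holds under the strict monotone likelihood ratio
property.

\subsection{Weak signals}

The pooled bid need not increase strictly. By giving pessimists a higher cutoff
than optimists, the seller can make their pooled bids equal. For weak signals
she does so exactly.

\begin{corollary}[A common pooled bid]\label{cor:weak}
Suppose that $F$ has support $[a,b]$. There is $\varepsilon>0$, depending only
on $F$, $n$, and $k$, with the following property. If every initial belief has
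a density between $1-\varepsilon$ and $1+\varepsilon$ with respect to $F$, then
the optimal pooled bid is the same for all signals.
\end{corollary}

\section{Examples}\label{sec:examples}

\subsection{Interval partitions}\label{sec:partition}

Suppose that $F$ has a positive density and that each bidder knows which cell
of an interval partition contains her valuation. Each cell then occupies a
fixed interval of ranks. Say nothing in cells whose ranks are at most $\rho$,
and reveal the valuation in cells whose ranks are at least $\rho$. If a cell
has ranks $[\alpha,\alpha']$ with $\alpha<\rho<\alpha'$, pool the ranks
$[\alpha,\beta]$ and reveal the rest. Here $\beta$ is the smaller of $\alpha'$
and the solution $r>\rho$ of
\[
h(r)-h(\alpha)=(r-\alpha)w(r).
\]
No bid lies between the lowest valuation in a pool and the pooled bid, so this
equation is~\eqref{eq:balance} for a partly revealed cell. Cells that receive
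no information satisfy the inequality form of~\eqref{eq:balance}. The rule is
therefore optimal. For $k=1$ it is the rule of \citet{Sorokin}, and with a
single cell it is that of \citet{BHMSW}.

\subsection{A noisy binary signal}\label{sec:binary}

Let $n=3$ and $k=1$, so that $w(r)=6r(1-r)$ and $h(r)=3r^2-2r^3$. Let $\theta$
be uniform on $[0,1]$, and let $S\in\{L,H\}$ with $\Pr(H\mid\theta)=\theta$.
The two signals are equally likely, and the initial means are $1/3$ and $2/3$.

The optimal rule says nothing after $H$. After $L$, it reveals valuations below
$1/2$ and pools the rest. That pool has probability $1/8$ and mean $2/3$, so a
pessimist who receives good news ties with an optimist who receives none.

To verify optimality, note that $p(t)=\frac12+\frac12(1-t)^2$ on $[0,\frac12]$
and $p(t)=\frac58$ on $[\frac12,\frac23)$. Hence
$\sigma_L=w(\frac58)=\frac{45}{32}$. Equality in~\eqref{eq:border} for
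$A=\{L,H\}$ requires $\frac18\sigma_L+\frac12\sigma_H=\frac{175}{256}$, that
is, $\sigma_H=\frac{65}{64}$. The average of $w(p(t))$ over $[0,\frac23]$ is
$\frac{333}{320}>\frac{65}{64}$, so some cutoff $c_H<0$ gives this value. The
remaining inequalities are
\[
\tfrac18\sigma_L=\tfrac{45}{256}\ge h(\tfrac18)=\tfrac{11}{256},\qquad
\tfrac12\sigma_H=\tfrac{65}{128}\ge h(\tfrac12)=\tfrac12 .
\]

Optimal revenue is $\int_0^{2/3}h(p(t))\,dt=1471/2688\approx0.5472$. Silence
and full disclosure each yield $1/2$. The two convex-order bounds overstate
what the seller can earn. They admit the bid distribution that reveals
valuations below $1/3$ and pools the rest at $2/3$, which would yield
$89/162\approx0.5494$.

\section{Discussion: What the Seller Can Offset}\label{sec:discussion}

A seller cannot remove what bidders know, but she can often remove its effect
on the bids that matter. She holds a pessimist to a stricter standard before
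giving good news, and the stronger news makes up for the weaker starting point.
The two bidders then compete on equal terms.

The argument applies to any objective of the form~\eqref{eq:price} that has the
properties listed in Section~\ref{sec:model}. For odd $n$ and $k=(n-1)/2$, for
example, it describes how to raise the expected median of a committee's
independent assessments.

Theorem~\ref{thm:main} gives necessary and sufficient conditions, which in
general have no closed-form solution. It also relies on two features of the
model. First, the seller can condition on the initial signal. If she cannot,
its value is an upper bound on her revenue.

Second, as in the earlier solutions, the rule treats bidders alike. With
informed bidders this restriction can bind. Let $n=3$ and $k=1$. Suppose that
with probability $1/3$ a bidder knows her valuation to be $2$, and that
otherwise it is $1$ with probability $1/8$ and $0$ with probability $7/8$.
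Under a symmetric rule, $\int_0^1(p(t)-\frac13)\,dt=\frac1{12}$, and
$h(r)-h(\frac13)\le\frac{35}{24}(r-\frac13)$ for $r\ge\frac13$. Revenue is thus
at most $\frac{14}{27}+\frac{35}{288}$. Informing one bidder fully and the
others not at all yields $\frac{14}{27}+\frac{36}{288}$. The gap survives if
each valuation is spread over a short interval. We leave the optimal asymmetric
rule open.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

The proof has four steps.
\begin{enumerate}
\item \emph{Perturb an optimal rule.} Spreading, pooling, and moving valuations
in and out of pools show that it is balanced (Claims~\ref{clm:variations}
and~\ref{clm:necessity}).
\item \emph{Order the pools.} Balance alone implies that the pools are nested
and satisfy~\eqref{eq:border} (Claim~\ref{clm:structure}).
\item \emph{Exclude a second solution.} With finitely many signals and positive
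densities, each balanced rule is a strict local maximum. It follows that there
is only one (Claims~\ref{clm:local} and~\ref{clm:unique}).
\item \emph{Pass to the limit.} Every balanced rule is a limit of balanced
rules for such experiments, and is therefore optimal (Claim~\ref{clm:approx}).
\end{enumerate}

\subsubsection{The effects of changing bids}

For a bid $Y$, put $t^*=Q(\rho)$ and $U(t)=\int_a^tw(p(u))\,du$. Since
$p(t^*)\le\rho\le p(t^*-)$, the function $U$ is convex to the left of $t^*$ and
concave to the right. With $V(r)=\int_0^rQ$, integration by parts gives
\begin{equation}\label{eq:forms}
W(Y)=a+\int_a^bh(p(t))\,dt=-\int_0^1w'(r)V(r)\,dr .
\end{equation}
Thus $W$ is weakly continuous in the law of $Y$. By~\eqref{eq:price}, it also
satisfies $|W(Y)-W(\tilde Y)|\le\|w\|_\infty\E|Y-\tilde Y|$.

\begin{claim}[Three variations]\label{clm:variations}\leavevmode
\begin{enumerate}
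\item[(a)] A nontrivial mean-preserving spread that changes $Q$ only on
$(\rho,1)$ strictly raises $W$. So does a nontrivial mean-preserving
contraction that changes $Q$ only on $(0,\rho)$.
\item[(b)] For a bounded random variable $\delta$, let $R^\delta$ be a rank for
$Y$ that breaks ties in favor of higher $\delta$. Then
$W(Y+\varepsilon\delta)=W(Y)+\varepsilon\E[\delta w(R^\delta)]+o(\varepsilon)$
as $\varepsilon\downarrow0$.
\item[(c)] Changing the law of $Y$ by a signed measure $\nu$ changes $W$ by
$\int U\,d\nu+O(\|\nu\|^2)$, where $\|\nu\|$ is total variation.
\end{enumerate}
\end{claim}

\begin{proof}
A spread raises $V$ and a contraction lowers it, so (a) follows from the second
form in~\eqref{eq:forms}. For (b), the function $V(r)$ of $Y+\varepsilon\delta$
is the maximum of $\E[(Y+\varepsilon\delta)\phi]$ over the weakly compact set
of variables $0\le\phi\le1$ with mean $r$. Its right derivative at
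$\varepsilon=0$ is the largest value of $\E[\delta\phi]$ among the maximizers,
namely $\E[\delta\1_{\{R^\delta\le r\}}]$. Integrating against $-w'$ and using
dominated convergence gives (b). Part (c) is Taylor's formula for $h$ in the
first form.
\end{proof}

Given pooled bids $v_s$ and average weights $\sigma_s$, define
\begin{equation}\label{eq:gain}
D_s(t)=U(v_s)-U(t)-\sigma_s(v_s-t)=\int_t^{v_s}\bigl[w(p(u))-\sigma_s\bigr]\,du .
\end{equation}
This is the marginal gain from admitting valuation $t$ to the pool of signal
$s$. It is concave on $(-\infty,t^*]$, and it tends to $-\infty$ as
$t\to-\infty$ because $\sigma_s>0$. Condition~\eqref{eq:balance} says that
$D_s(c_s)=0$.

\subsubsection{Optimal rules are balanced}

\begin{claim}[Existence and necessity]\label{clm:necessity}
An optimal rule exists. Every optimal rule induces the same bids as a balanced
cutoff rule with $B=\{Y\ge t^*\}$.
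\end{claim}

\begin{proof}
We may take the message to be the bid itself. The feasible laws of
$(S,\theta,Y)$ are then those that have the given $(S,\theta)$ marginal and
satisfy $\E[(\theta-Y)g(S,Y)]=0$ for all continuous $g$. They form a weakly
compact set, as in \citet[Claim~3]{Sorokin}, so an optimal bid $Y$ exists. Fix
any such $Y$ and put $B=\{Y\ge t^*\}$.

\medskip\noindent\emph{Low bids equal valuations.}
On any event determined by $Y$, the seller can add a message $\pm$ with
probability $\frac12(1\pm\varepsilon(\theta-Y))$. The bid becomes
$Y\pm\varepsilon\Var(\theta\mid S,Y)$ with equal probabilities. Apply this on
$\{Y<t^*-\gamma\}$, where $\gamma>0$ and $\varepsilon$ is small. By
Claim~\ref{clm:variations}(a), the conditional variance vanishes there. Hence
$Y=\theta$ off $B$.

\medskip\noindent\emph{Each signal has one high bid.}
Suppose that $\Pr(Y=t^*)>0$. The conditional variance is positive on this event
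because $F$ is atomless. Apply the same spread there. If $p(t^*)=\rho$, both
$w$ and the displacement are decreasing across the ranks of this event, and the
displacement is nonconstant with mean zero. Claim~\ref{clm:variations}(b) then
gives a strict gain. So $p(t^*)<\rho$.

Now take a rank $R$ that breaks ties by an independent lottery. In all cases,
$\Pr(R<\rho\mid S,Y)>0$ on $B$. Merging all messages on $\{R<\rho\}$ replaces
$Y$ there by $\E[Y\mid S,R<\rho]$. By Claim~\ref{clm:variations}(a), this
contraction is trivial. Thus $Y$ is a function of $S$ on $\{R<\rho\}$, and
hence on $B$. It follows that $Y=v_S=\E[\theta\mid S,B]$ on $B$.

\medskip\noindent\emph{Moving valuations in and out of pools.}
Let $q_s=\Pr(B\mid S=s)$, and let $\chi$ equal $-1$ on $B$ and $1$ off $B$.
Take a bounded function $\xi\ge0$ of $(S,\theta,\1_B)$ that vanishes whenever
$q_S$ is below some positive number. With probability $\varepsilon\xi$, reveal
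a valuation that was pooled, or pool one that was revealed. The pooled bid
becomes $v_S+\varepsilon\delta_S+O(\varepsilon^2)$, uniformly in $S$, where
\[
\delta_S=\E[\chi\xi(\theta-v_S)\mid S]/q_S .
\]
First move the old pools to their new bids, which changes $U$ by $o(1)$
uniformly. Then switch the valuations. Parts (b) and (c) of
Claim~\ref{clm:variations} show that the derivative of $W$ is
\begin{equation}\label{eq:switch}
\E[\delta_S\1_Bw(R)]+\E\bigl[\chi\xi\,(U(v_S)-U(\theta))\bigr]
=\E[\chi\xi D_S(\theta)],
\end{equation}
where $R=R^{\delta_S\1_B}$, and $D_s$ uses $\sigma_s=\E[w(R)\mid S=s,B]$. So
for every $\xi$, some rank makes~\eqref{eq:switch} nonpositive.

We next show that one rank works for all $\xi$. A rank
enters~\eqref{eq:switch} only through the law of $(S,R)$ on $B$. These laws are
the measures that have marginals $\Pr(B,S\in\cdot)$ and Lebesgue measure on
$[0,\Pr(B)]$, and under which $(v_s-Q(r))^2$ has integral zero. With the
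marginals fixed, the integral of a product $f(s)g(r)$ of bounded Borel
functions is weakly continuous, because $f$ and $g$ can be approximated in
$L^1$ by continuous functions. The laws therefore form a compact convex set, on
which~\eqref{eq:switch} is continuous and affine. The expression is also linear
in $\xi$, which ranges over a convex set. Under these conditions the minimum
over laws and the supremum over $\xi$ commute \citep{Fan}. Hence there is a
single rank $R$ for which
\[
D_S(\theta)\ge0\ \text{ on }B,\qquad
D_S(\theta)\le0\ \text{ on }B^c\cap\{q_S>0\}.
\]

\medskip\noindent\emph{Finding the cutoffs.}
If $q_s=0$, put $c_s=b$. Otherwise $D_s(t^*)\ge0$. This is immediate when
$v_s=t^*$. When $v_s>t^*$, it holds because $R\le p(t)\le\rho$ on the pool for
$t\in[t^*,v_s)$. Let $c_s\le t^*$ be the smallest zero of $D_s$. Pooled
valuations are at least $c_s$. Also $c_s<v_s$, since otherwise the pool would
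contain only the valuation $t^*$, which has probability zero.

A revealed valuation $\theta\in(c_s,t^*)$ has $D_s(\theta)\le0$. By concavity,
$D_s$ then vanishes on $[c_s,t^*]$, so $p$ is constant on $(c_s,t^*)$. The bid
$\theta$ would lie outside the support of $Y$, which has probability zero. We
therefore have a cutoff rule that satisfies (ii). Condition (i) holds because
revealed bids are below $t^*$.
\end{proof}

\subsubsection{The structure of balanced rules}

Fix a balanced rule, which we do not assume to be optimal. Let $\beta=\Pr(B)$,
let $\bar c$ be the essential supremum of the revealed valuations, and let
$\hat r\le\rho$ solve $w(\hat r)=w(\beta)$.

\begin{claim}[Nested pools]\label{clm:structure}
After discarding a null event and lowering some cutoffs without changing $B$,
the following hold for signals with nonempty pools.
\begin{enumerate}
\item[(a)] $B=\{Y\ge t^*\}$ and $\beta\ge\rho$.
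\item[(b)] $\beta<1$, $p(t^*)\le\hat r$, and
$w(p(v_s))\le\sigma_s\le w(p(v_s-))\le w(\beta)$.
\item[(c)] $c_s\le\bar c$ and $c_s<t^*$. The function $D_s$ is negative to the
left of $c_s$, nonnegative to the right, and positive on $(c_s,\bar c)$.
\item[(d)] $v_s>v_{s'}$ implies $\sigma_s\le\sigma_{s'}$, and
$\sigma_s\le\sigma_{s'}$ implies $c_s\le c_{s'}$.
\item[(e)] Inequality~\eqref{eq:border} holds for all $A$, with equality for
$A=\{s:v_s>t\}$. Whenever equality holds, $\sigma_s\le\sigma_{s'}$ for almost
all $s\in A$ and $s'\notin A$.
\end{enumerate}
\end{claim}

\begin{proof}
Call a number \emph{exceptional} if $p$ equals it on a nondegenerate interval.
There are countably many such numbers, so $R$ is almost surely not exceptional.

(a) By (i), revealed bids are at most $t^*$. They are below $t^*$ because $F$
is atomless. If $v_s<t^*$, then $\rho<R\le p(t)$ on the pool for all $t<v_s$.
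Equation~\eqref{eq:balance} then forces $p=R$ on $(c_s,v_s)$, so $R$ is
exceptional. Hence $B=\{Y\ge t^*\}$ and $\beta=p(t^*-)\ge\rho$.

(b) If $\beta=\rho$, all pooled ranks lie where $w$ increases, and the
statement is immediate. Suppose that $\beta>\rho$. The bid $t^*$ then occupies
the ranks $[p(t^*),\beta]$, and \eqref{eq:balance} gives
$\sigma_s\le w(\beta)$ whenever $v_s=t^*$. So the average of $w$ over these
ranks is at most $w(\beta)$. Since $w>w(\beta)$ on $(\hat r,\beta)$, we get
$p(t^*)<\hat r$, and in particular $\beta<1$. It also follows that
$w\ge w(p(t^*))$ on these ranks. All higher bids have ranks in $[0,\hat r]$,
where $w$ increases.

(c) We have $p=\beta$ on $[\bar c,t^*)$. By (b), $w(p(t))\ge\sigma_s$ on
$[\bar c,v_s)$ and $w(p(t))\le\sigma_s$ on $[v_s,\infty)$. Hence $D_s\ge0$ on
$[\bar c,\infty)$. If $c_s\ge\bar c$, then \eqref{eq:balance} forces
$w(p(t))=\sigma_s$ on $(c_s,v_s)$. For $v_s>t^*$, this makes $R=p(v_s-)$
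exceptional. So $v_s=t^*$ and $\sigma_s=w(\beta)$, and we can lower $c_s$ to
$\bar c$. Now $c_s\le\bar c$ and $c_s<t^*$ in all cases.

Concavity and $D_s(c_s)=0\le D_s(t^*)$ give the stated signs weakly. Another
zero $t<\bar c$ would make $D_s$ vanish on $[\min\{t,c_s\},t^*]$. Then $p$
would be constant just below $\bar c$, contrary to the definition of $\bar c$.

(d) If $v_s>v_{s'}$, then $p(v_s-)\le p(v_{s'})\le\rho$, and (b) gives
$\sigma_s\le\sigma_{s'}$. If $\sigma_s\le\sigma_{s'}$, the affine function
$D_s-D_{s'}$ is nonincreasing. It is nonnegative at $v_{s'}$, and hence at
$c_{s'}$. So $D_s(c_{s'})\ge0$, and (c) gives $c_s\le c_{s'}$.

(e) Put $r=\Pr(B,S\in A)$. The left side of~\eqref{eq:border} is the total
weight of the ranks held by the pools in $A$. For $A=\{s:v_s>t\}$ these ranks
are $[0,r]$, which gives equality. If $r\le\hat r$, the ranks $[0,r]$ are the
unique lightest choice of mass $r$ in $[0,\beta]$. The inequality follows, and
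equality implies $\sigma_s\le w(r)\le\sigma_{s'}$. If $\hat r<r<\beta$, the
other pools have total weight at most $(\beta-r)w(\beta)<h(\beta)-h(r)$, so the
inequality is strict. The case $r=\beta$ is trivial.
\end{proof}

\subsubsection{Finitely many signals}

Call an experiment \emph{regular} if it has finitely many signals
$j=1,\dots,d$, and each has a conditional density of $\theta$ that is bounded
above and away from zero on $[a,b]$. A balanced rule then has a nonempty pool
for every signal, because $t^*<b$.

We use the pooled bids as coordinates. The map $c_j\mapsto v_j$ is increasing
and locally bi-Lipschitz from $[a,b)$ onto $[\mu_j,b)$, where
$\mu_j=\E[\theta\mid S=j]$. A cutoff below $a$ is represented by $c_j=a$. Put
\[
m_j=\Pr(B,S=j),\qquad \ell_j=v_j-c_j,\qquad K_j=\int_{c_j}^{v_j}w(p(t))\,dt .
\]
Since $d(m_jv_j)=c_j\,dm_j$, the mass $m_j$ is continuously differentiable in
$v_j$, with derivative $-m_j/\ell_j$.

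Let $J(v)$ be the expected price. An ordering $\tau$ of the signals is
\emph{consistent} with $v$ if it lists the pooled bids in nonincreasing order.
On the set of vectors with which $\tau$ is consistent, the first form
in~\eqref{eq:forms} shows that $J$ is continuously differentiable, with
gradient
\begin{equation}\label{eq:gradient}
\Gamma_j^\tau(v)=h(\alpha_j+m_j)-h(\alpha_j)-m_jK_j/\ell_j .
\end{equation}
Here $[\alpha_j,\alpha_j+m_j]$ are the ranks of pool $j$ when ties are broken
by $\tau$. The first two terms come from moving the pool. The last comes from
the fall in $p$ on $(c_j,v_j)$.

\begin{claim}[Balanced rules are strict local maxima]\label{clm:local}
Let $v$ be the pooled bids of a balanced rule in a regular experiment. For all
sufficiently small feasible $\delta\ne0$ and all $\tau$ consistent with
$v+\delta$,
\[
\langle\Gamma^\tau(v+\delta),\delta\rangle<0 .
\]
In particular, $v$ is a strict local maximum of $J$.
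\end{claim}

\begin{proof}
For small $\delta$, the ordering $\tau$ is also consistent with $v$. Fix $\tau$
and label the signals in that order. The relevant directions form a closed
cone, in which $\delta_j\ge\delta_{j+1}$ if $v_j=v_{j+1}$, and $\delta_j\ge0$
if $v_j=\mu_j$. By Claim~\ref{clm:structure}(c), every cutoff is strictly below
every pooled bid, and this remains true near $v$. Pool $j$ therefore has ranks
$[P_{j-1},P_j]$, where $P_j=m_1+\dots+m_j$.

\medskip\noindent\emph{Expanding the gradient.}
The first-order changes in $P_j$, and in $p(t)$ away from cutoffs and pooled
bids, are
\[
x_j=-\sum_{i\le j}\frac{m_i\delta_i}{\ell_i},\qquad
\dot p(t)=\sum_j(x_j-x_{j-1})\1_{\{c_j<t<v_j\}} .
\]
The change $\Delta c_j$ in the cutoff is $O(|\delta|)$ and has the sign of
$\delta_j$. The function $p$ is continuous at each cutoff, and its jumps move
with the pooled bids. Up to $o(|\delta|)$, the change in $K_j$ is thus
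\[
-w(p(c_j))\Delta c_j+w(P_j)\delta_j
+\sum_{i>j}\bigl[w(P_i)-w(P_{i-1})\bigr]\delta_i
+\int_{c_j}^{v_j}w'(p)\dot p\,dt .
\]
Substitute this into~\eqref{eq:gradient}, multiply by $\delta_j$, and sum over
$j$. After exchanging the order of the double sum, we obtain
\begin{equation}\label{eq:expansion}
\langle\Gamma^\tau(v+\delta),\delta\rangle
=\langle\Gamma^\tau(v),\delta\rangle+\mathcal H(\delta)
-\sum_j\frac{m_j}{\ell_j}\Bigl[\frac{K_j}{\ell_j}-w(p(c_j))\Bigr]\delta_j\Delta c_j
+o(|\delta|^2),
\end{equation}
where
\begin{equation}\label{eq:hessian}
\mathcal H(\delta)=2\sum_j\delta_j\bigl[w(P_j)x_j-w(P_{j-1})x_{j-1}\bigr]
+2\sum_j\frac{m_jK_j}{\ell_j^2}\delta_j^2+\int w'(p)\dot p^2\,dt .
\end{equation}
Each bracket in~\eqref{eq:expansion} is nonnegative. For $c_j>a$ it equals
$D_j'(c_j)\ge0$, and for $c_j=a$ we have $w(p(c_j))=0$. We may therefore drop
that sum. By compactness of the unit directions in the cone, it is enough to
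show that $\langle\Gamma^\tau(v),\delta\rangle\le0$ on the cone, and that
$\mathcal H(\delta)<0$ when equality holds and $\delta\neq0$.

\medskip\noindent\emph{The linear term.}
Put $\Lambda_j=\sum_{i\le j}m_i\sigma_i-h(P_j)$. By
Claim~\ref{clm:structure}(e), $\Lambda_j\ge0$, with equality if $j=d$ or
$v_j>v_{j+1}$. We have $K_j/\ell_j=\sigma_j$ unless the balanced cutoff is
below $a$. In that case $K_j/\ell_j>\sigma_j$ and $\delta_j\ge0$. Hence
\[
\langle\Gamma^\tau(v),\delta\rangle
\le\sum_j\delta_j(\Lambda_{j-1}-\Lambda_j)
=-\sum_{j<d}\Lambda_j(\delta_j-\delta_{j+1})\le0 .
\]

Suppose that equality holds and $\delta\ne0$. Signals with a balanced cutoff
below $a$ then have $\delta_j=0$. Restoring those cutoffs leaves $\mathcal H$
unchanged and gives $K_j=\sigma_j\ell_j$ for all $j$. Divide the signals into
\emph{blocks}, the maximal groups with the same $(v_j,\delta_j)$. At the end of
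each block, $\Lambda_j=0$.

The first sum in~\eqref{eq:hessian} telescopes within a block, so we may
reorder each block by increasing $\sigma_j$. We still have $\Lambda_j\ge0$. By
Claim~\ref{clm:structure}(e), $\sigma_j$ is now nondecreasing across all
signals, and by part (d) so is $c_j$. Thus the intervals $[c_j,v_j]$ shrink as
$j$ increases, and $\sigma_j/\ell_j$ is nondecreasing.

\medskip\noindent\emph{Replacing ties by intervals of ranks.}
Define $0=r_0<r_1<\dots<r_d=\beta$ by $h(r_j)=\sum_{i\le j}m_i\sigma_i$. The
interval $(r_{j-1},r_j]$ has the same total weight as pool $j$, although it may
have a different mass. Since $\Lambda_j\geq0$, we have $r_j\ge P_j$, with
equality at the ends of blocks. The inequality $w^2\ge2\sigma_jw-\sigma_j^2$
gives
\[
\int_{r_{j-1}}^{r_j}\frac{w(r)^2}{K_j}\,dr-\frac{m_j\sigma_j}{\ell_j}
\ \ge\ \frac{\sigma_j}{\ell_j}\bigl[(r_{j-1}-P_{j-1})-(r_j-P_j)\bigr].
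\]
Sum over a block and apply summation by parts. The right side becomes a sum of
terms $(r_j-P_j)(\sigma_{j+1}/\ell_{j+1}-\sigma_j/\ell_j)\ge0$. So in each
block,
\begin{equation}\label{eq:block}
\sum_j\frac{m_jK_j}{\ell_j^2}\le\sum_j\int_{r_{j-1}}^{r_j}\frac{w(r)^2}{K_j}\,dr .
\end{equation}

Let $x(r)$ be the continuous function with $x(0)=0$ and
$x'(r)=-\delta_jw(r)/K_j$ on $(r_{j-1},r_j)$. Then $x(r_j)=x_j$. Because
$r_j=P_j$ at the ends of blocks, the first term in~\eqref{eq:hessian} equals
\[
2\sum_j\delta_j\int_{r_{j-1}}^{r_j}(wx)'\,dr
=-\sum_j\int_{r_{j-1}}^{r_j}\eta K_j\,(x^2)'\,dr
-2\sum_j\delta_j^2\int_{r_{j-1}}^{r_j}\frac{w^2}{K_j}\,dr .
\]
By~\eqref{eq:block}, the last sum at least offsets the second term
in~\eqref{eq:hessian}.

\medskip\noindent\emph{Using log-concavity.}
Nesting gives $\dot p(t)^2=\sum_j(x_j^2-x_{j-1}^2)\1_{\{c_j<t<v_j\}}$.
Therefore
\[
\mathcal H(\delta)\le\int_0^\beta\Phi(r)\,(x^2)'(r)\,dr,
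\]
where, for $r\in(r_{j-1},r_j]$,
\[
\Phi(r)=\int_{c_j}^{v_j}\bigl[w'(p(t))-\eta(r)w(p(t))\bigr]\,dt .
\]
For $t<v_j$, the probability $p(t)$ includes all pools up to the end of the
block of $j$, so $p(t)\ge r$. By~\eqref{eq:logconcave}, the integrand is
nonpositive, and it increases with $r$, strictly where $w(p(t))>0$. The range
of integration shrinks as $r$ increases. Hence $\Phi$ is nonpositive and
strictly increasing. Near zero, $x=O(rw(r))$ and $\Phi=O(1/w(r))$, so
$\Phi x^2\to0$. Since $x$ is not identically zero, integration by parts gives
\[
\mathcal H(\delta)\le\Phi(\beta)x(\beta)^2-\int_0^\beta x^2\,d\Phi<0 .\qedhere
\]
\end{proof}

\begin{claim}[There is one balanced rule]\label{clm:unique}
In a regular experiment, all balanced rules induce the same bids, and they are
optimal.
\end{claim}

\begin{proof}
If $p(c_j)\le\rho$, every rank of pool $j$ has less weight than $w(p(t))$ for
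$t\in(c_j,v_j)$. Hence
\begin{equation}\label{eq:toohigh}
p(c_j)\le\rho\quad\Longrightarrow\quad\Gamma_j^\tau(v)<0
\ \text{ for every consistent }\tau .
\end{equation}
We have $c_j\to b$ as $v_j\to b$. Also $p(t)\to0$ as $t\to b$, uniformly over
rules, because bids are below the atomless prior in convex order. Choose
$\bar v<b$ so close to $b$ that $v_j=\bar v$ implies $p(c_j)\le\rho$, and let
$\mathcal X=\prod_j[\mu_j,\bar v]$. Call $v\in\mathcal X$ \emph{critical} if no
$u\in\mathcal X$ satisfies $\langle\Gamma^\tau(v),u-v\rangle>0$ for all
consistent $\tau$. Balanced points are local maxima, so they are critical.

\medskip\noindent\emph{Critical points are balanced.}
Let $v$ be critical. By the minimax theorem, some convex combination $\Gamma$
of the vectors $\Gamma^\tau(v)$ satisfies $\langle\Gamma,u-v\rangle\le0$ on
$\mathcal X$. By~\eqref{eq:toohigh}, no $v_j$ equals $\bar v$. Thus
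$\Gamma_j=0$ when $v_j>\mu_j$, and $\Gamma_j\le0$ when $v_j=\mu_j$. Break ties
by drawing $\tau$ with the weights of this combination. Then
\eqref{eq:balance} holds, after we lower the cutoff below $a$ wherever
$\Gamma_j<0$. If $v_j>\mu_j$, then \eqref{eq:toohigh} gives $p(c_j)>\rho$,
which is condition (i).

\medskip\noindent\emph{There is one critical point.}
The noncritical points form a relatively open set, because a point $u$ that
works at $v$ also works nearby. By Claim~\ref{clm:local}, each critical point
is a strict local maximum, and it serves as $u$ for all other points near it.
The critical set is thus compact and discrete, hence finite.

A locally Lipschitz partition of unity on the noncritical set gives a locally
Lipschitz map $u(v)\in\mathcal X$ with
$\langle\Gamma^\tau(v),u(v)-v\rangle>0$ for all consistent $\tau$. Solutions of
$\dot v=u(v)-v$ stay in $\mathcal X$. Along them $J$ increases, at a rate that
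is bounded away from zero on compact sets of noncritical points.

Around the critical points $y$, choose small disjoint closed balls in
$\mathcal X$. Let $O_y$ be the part of the ball in which $J$ exceeds its
maximum on the bounding sphere. This is a relatively open neighborhood of $y$
that no solution can leave. Since $J$ is bounded, every solution enters some
$O_y$. The sets of points that lie in or lead to the different $O_y$ are
relatively open, disjoint, and nonempty, and they cover $\mathcal X$. As
$\mathcal X$ is connected, there is only one critical point.

Any two balanced rules lie in $\mathcal X$ when $\bar v$ is close enough to
$b$, so they coincide. By Claim~\ref{clm:necessity}, an optimal rule is among
them.
\end{proof}

\subsubsection{Arbitrary signals}

Claim~\ref{clm:unique} applies only to rules that are exactly balanced. We
therefore choose the approximating bids first, and then build an experiment in
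which they balance.

\begin{claim}[Approximation that preserves balance]\label{clm:approx}
Let $Y^*$ be the bid under a balanced rule. There is a sequence of regular
experiments $(\tilde S,\tilde\theta)$ on $[a-1,b+1]$, coupled with
$(S,\theta)$, and a sequence of Borel maps $j$, such that
\[
\Pr(\tilde S\ne j(S))\to0,\qquad\E|\tilde\theta-\theta|\to0,
\]
and the bids under their balanced rules converge in law to $Y^*$.
\end{claim}

\begin{proof}
Use the cutoffs of Claim~\ref{clm:structure}. The construction has two small
parameters, $\varepsilon=2^{-N}$ and $\gamma>0$. All limits are taken first as
$\varepsilon\to0$ and then as $\gamma\to0$. Put $z=\bar c-\gamma$. We will cut
the interval $[z,\bar c]$ out of the range of bids. This raises the cutoffs
slightly, which is needed when a belief has an atom at its cutoff.

\medskip\noindent\emph{Pooled bids.}
Give the label $0$ to signals with empty pools. Label the other signals
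$j(s)\ge1$ according to the dyadic intervals of length $\varepsilon$ that
contain $s$ and $v_s-t^*$, ignoring labels of probability zero. Set
\[
\tilde v_{j(s)}=t^*-\gamma+\varepsilon\bigl(1+\lfloor(v_s-t^*)/\varepsilon\rfloor\bigr),
\qquad \tilde v_0=t^*-\gamma+\varepsilon .
\]
All these bids exceed $z$.

\medskip\noindent\emph{Ranks.}
Choose $\tilde\beta>\rho$ close to $\beta$, and a short interval $T$ of ranks
on which $w$ averages $w(\tilde\beta)$. If $\beta>\rho$, take
$\tilde\beta<\beta$ and $T\subset(\hat r,\rho)$. If $\beta=\rho$, take
$T=(\alpha,\tilde\beta)$ with $\alpha$ slightly below $\rho$. Both choices are
possible by the intermediate value theorem, and in the second
$w(\alpha)<w(\tilde\beta)$.

Pool $0$ receives the ranks $T$. Each other label keeps those of its original
pooled ranks that lie in $(0,\tilde\beta)\setminus T$. These ranks are
consistent with the bids $\tilde v_j$. Let $\tilde m_j$ and $\tilde\sigma_j$ be
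the resulting masses and average weights. We can arrange that
$|\tilde\beta-\beta|+|T|<\varepsilon$, that all masses are positive, and that
$\tilde\sigma_j$ is within $\varepsilon$ of $\E[\sigma_S\mid B,j(S)=j]$ for
$j\ge1$. By martingale convergence, $\tilde\sigma_{j(s)}\to\sigma_s$ for almost
all signals with nonempty pools.

Moreover, $\tilde\sigma_j\le w(\tilde\beta)$ for all $j$. In the first case,
the removed ranks have weight at least $w(\beta)$, which is at least the
original average, and $w(\beta)<w(\tilde\beta)$. In the second case, the
remaining ranks are at most $\alpha$.

\medskip\noindent\emph{Revealed bids and cutoffs.}
Replace each revealed valuation by $\min\{\theta,z\}$. Then move valuations by
at most $\varepsilon$, and add or remove mass $O(\varepsilon)$, so that each
label, including $0$, has a density $g_j$ that is bounded above and away from
zero on $[a-1,z]$. Let these densities have total mass $1-\tilde\beta$.
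Together with the pools, they define a bid distribution that converges to the
law of $Y^*$. Let $\tilde p$ be its survival function, and define $\tilde D_j$
by~\eqref{eq:gain}.

Pools above the lowest pooled bid have ranks in $[0,\rho]$. Together with
$\tilde\sigma_j\le w(\tilde\beta)$, this gives
$w(\tilde p(t))\ge\tilde\sigma_j$ on $[z,\tilde v_j)$. Hence
$\tilde D_j(z)\ge0$, with equality for $j=0$. Put $\tilde c_0=z$, and for
$j\ge1$ let $\tilde c_j\le z$ be the smallest zero of $\tilde D_j$. By
concavity, a point $t\le z$ is below $\tilde c_j$ exactly when
$\tilde D_j(t)<0$. As $\varepsilon\to0$,
\[
\tilde D_{j(s)}(t)\longrightarrow
D_s(t)-\int_z^{\bar c}\bigl[w(p(u))-\sigma_s\bigr]\,du
\qquad(t\le z).
\]
The last integral vanishes with $\gamma$, so Claim~\ref{clm:structure}(c) gives
$\tilde c_{j(s)}\to c_s$.

If $c_s<\bar c$, more is true. In that case $D_s$ falls from a positive value
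to $D_s(v_s)=0$. Since $w(p(t))\le w(\beta)$ for all $t$, this requires
$\sigma_s<w(\beta)$. The last integral is then positive for small $\gamma$,
because $p(u)\to\beta$ as $u\uparrow\bar c$. So $\tilde c_{j(s)}$ exceeds $c_s$
by a margin that stays positive as $\varepsilon\to0$.

\medskip\noindent\emph{The experiment.}
For $j\ge1$, reassign the part of $g_j$ above $\tilde c_j$ to label $0$. This
does not change the bid distribution. The reassigned mass tends to zero:
revealed valuations are at most $c_s$, and they are almost surely below $c_s$
when $c_s=\bar c$.

Replace a pooled valuation $\theta$ of signal $s$, with $j=j(s)$, by
\[
\tilde v_j+(\theta-v_s)\min\Bigl\{1,\frac{\tilde v_j-\tilde c_j}{v_s-c_s}\Bigr\}.
\]
The new valuation is at least $\tilde c_j$, has conditional mean $\tilde v_j$,
and converges to $\theta$. Approximate its law under label $j$, as closely as
we wish, by a density with mean $\tilde v_j$ that is bounded above and away
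from zero on $[\max\{\tilde c_j,a-1\},b+1]$. This is possible because the mean
is interior. Give that density mass $\tilde m_j$. For label $0$, use any
density with these properties.

The result is a regular experiment in which the cutoffs $\tilde c_j$ are
balanced. We obtained it by moving valuations by amounts that vanish in
probability and by altering a vanishing total mass. This gives the coupling,
and a diagonal sequence in $(\varepsilon,\gamma)$ proves the claim.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
Existence and necessity are Claim~\ref{clm:necessity}. For sufficiency, let
$Y^*$ be the bid under a balanced rule, and let $Y=\E[\theta\mid S,M]$ be the
bid under any rule. In an experiment from Claim~\ref{clm:approx}, the seller
can draw $(S,M)$ from its conditional law given $(\tilde S,\tilde\theta)$ and
send it. The bid is then $\tilde Y=\E[\tilde\theta\mid\tilde S,S,M]$. On the
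event $\{\tilde S=j(S)\}$, the signal $\tilde S$ is determined by $(S,M)$.
Since $\E[\theta-Y\mid S,M]=0$, it follows that
\[
\E|\tilde Y-Y|\le\E|\tilde\theta-\theta|+2(b-a)\Pr(\tilde S\ne j(S))\to0 .
\]
By Claim~\ref{clm:unique}, $W(\tilde Y)$ is at most the value of the balanced
rule in the regular experiment, and that value tends to $W(Y^*)$. Hence
$W(Y)\le W(Y^*)$.

For uniqueness, take two balanced rules with pooling events $B$ and $B'$, and
let $c_s$ be the cutoffs of the first. Let $\zeta$ be an independent uniform
variable on $[-1,1]$, and define a new valuation
\[
\hat\theta=\theta+\zeta\min\{1,\theta-c_S\}\1_B .
\]
Its law is atomless. The first rule is a cutoff rule for $(S,\hat\theta)$ with
unchanged bids, so it is balanced and optimal there. The second rule can still
be used, with unchanged bids, by drawing $\theta$ given $(S,\hat\theta)$. It
earns the same revenue, so it too is optimal. By Claims~\ref{clm:necessity}
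and~\ref{clm:structure}(a), its bid equals $\hat\theta$ off $B'$. That bid is
$\theta$, so $\theta=c_S$ almost surely on $B\setminus B'$. For atomless
beliefs this gives $B\subseteq B'$, and by symmetry $B=B'$. For beliefs that
are point masses, every rule gives $Y=\theta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:shape}}

\begin{proof}
Parts (a) and (b) and the lower bound in (c) follow from
Claims~\ref{clm:necessity} and~\ref{clm:structure}. Part (b) of the latter
gives $h(\beta)=\E[\sigma_S\1_B]\le\beta w(\beta)$. The function $rw(r)-h(r)$
starts at $0$, has derivative $rw'(r)$, and ends at $-1$. It is therefore
positive on $(0,\bar r)$ and negative on $(\bar r,1]$ for a unique
$\bar r\in(\rho,1)$. Hence $\beta\le\bar r$.
\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:test}]
Necessity is in Claim~\ref{clm:structure}. Conversely, the first two conditions
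give (i) for every rank. The equalities in~\eqref{eq:border} give
$\E[\sigma_S\mid Y]=\E[w(R)\mid Y]$ on $B$. Take
$A\subseteq\{s:t<v_s\le t'\}$ with pooled mass $r$, and put
$\alpha=\Pr(B,v_S>t')$. Apply~\eqref{eq:border} to $A\cup\{s:v_s>t'\}$ and
subtract the equality for $\{s:v_s>t'\}$. This gives
\[
\E\bigl[\sigma_S\1_{B\cap\{S\in A\}}\bigr]\ge h(\alpha+r)-h(\alpha).
\]
So, for almost all signals with $t<v_s\le t'$, the number $\sigma_s$ is at
least the minimum of $w$ over the ranks of these pools. Shrinking intervals
with rational endpoints gives $\sigma_S\ge w(R)$ on $B$ wherever $Y$ is not an
atom. The conditional means agree, so equality holds there.

At an atom of $Y$, the displayed inequality shows that any mass $r$ carries at
least as much $\sigma_S$ as the lightest ranks of mass $r$ carry weight. The
totals agree. Conditional on the atom, $\sigma_S$ is therefore below $w(R)$ in
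convex order. By \citet{Strassen}, laws ordered in this way have a coupling in
which the second variable has conditional mean equal to the first. Breaking
ties according to that coupling gives~\eqref{eq:balance}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ordered}]
All pools are nonempty, because $t^*<b$ and beliefs have full support. Let
$s>s'$. If $c_s\ge c_{s'}$, the hypothesis gives $v_s>v_{s'}$, and nesting then
gives $c_s=c_{s'}$. If $c_s<c_{s'}$, nesting gives $v_s\ge v_{s'}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:weak}]
The function $e(c)=\E[\theta\mid\theta\ge c]$ is continuous and strictly
increasing on $[a,b)$. Let $c^\circ$ satisfy $\Pr(\theta>c^\circ)=\bar r$, and
let $v$ range over a small compact neighborhood of $e(c^\circ)$. For small
$\varepsilon$, each signal has a unique cutoff with pooled bid $v$. This cutoff
is continuous in $v$, and it tends to $e^{-1}(v)$ as $\varepsilon\to0$,
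uniformly over signals, bids, and experiments.

Define $\sigma_s$ by the right side of~\eqref{eq:balance}. The pooling
probability $\beta$ exceeds $\rho$, so $\sigma_s\le w(\beta)$. Also
$w(\beta)-\sigma_s\to0$ uniformly. Since $rw(r)-h(r)$ changes sign at $\bar r$,
some $v$ satisfies $\E[\sigma_S\1_B]=h(\beta)$, and for this choice
$\beta\to\bar r$.

It remains to check~\eqref{eq:border} for a set of pooled mass $r$. If
$r\ge\hat r$, the other pools carry at most
$(\beta-r)w(\beta)\le h(\beta)-h(r)$, which gives the inequality. If
$r<\hat r$, then $h(r)/r\le h(\hat r)/\hat r$. This bound stays below
$w(\hat r)=w(\beta)$ by a fixed margin, so it is below every $\sigma_s$ for
small $\varepsilon$. The rule is balanced by Corollary~\ref{cor:test}. Beliefs
are atomless, so it is the unique optimum by Theorem~\ref{thm:main}.
\end{proof}

\begingroup\small\raggedright
\setlength{\bibsep}{3pt plus 1pt}
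\endgroup
\end{document}
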